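\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Hard ball gases under gravity]{Birkhoff Normal Form and Non-ergodicity of Hard Ball Gases under Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ergodic hypothesis fails for identical elastic hard balls in a rectangular box
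under a uniform gravitational field. The number of balls $N\ge2$, the dimension $d\ge2$ and the
strength of the field are arbitrary. We assume that the field is parallel to no wall and that the
balls fit in a row along an edge. At every energy above the rest energy of this row, we construct
an elliptic periodic orbit with invertible twist matrix. The quasi-periodic motions therefore have
positive measure on each of these energy surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real analytic symplectic map defined near a fixed point $0\in\bR^{2n}$, and suppose
that $D_0f$ is symplectically conjugate to a product of rotations by angles
$\theta_1,\dots,\theta_n$. This elliptic fixed point has no resonance up to order four if
$\langle k,\theta\rangle\notin2\pi\mathbb Z$ for all $k\in\mathbb Z^n$ with $1\le\sum|k_i|\le4$.
In that case there are complex symplectic coordinates in which $f$ has the Birkhoff Normal Form
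\begin{align}
z_i\mapsto z_i\exp\Big(\ii\theta_i+\ii\sum_k\tau_{ik}|z_k|^2\Big)+O(|z|^4),\qquad 1\le i\le n.
\end{align}
The numbers $\tau_{ik}$ are the twist coefficients. We call the fixed point \emph{twisting} if,
in addition, $\det(\tau_{ik})\neq0$. A periodic orbit of a Hamiltonian flow is twisting if it gives
a twisting fixed point of a Poincar\'e map on its energy surface. We will use the following form of
the KAM theorem, see \cite[Appendices 7 and 8]{Arn} and \cite{Pos}.

\begin{thm}[KAM]\label{thm.kam}
Every neighborhood of a twisting fixed point contains a set of positive Lebesgue measure which is a
union of invariant Lagrangian tori. On each torus the map is smoothly conjugate to a translation.
\end{thm}

So one twisting orbit rules out ergodicity. The hard ball gas is the standard mechanical system for
which such orbits are not expected to exist, because its collisions are dispersing. On a flat torus,
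its ergodicity modulo the trivial integrals is the Boltzmann--Sinai hypothesis. The proof was begun
by Sinai \cite{Sin} and Sinai and Chernov \cite{SC}, and its last step was supplied by Sim\'anyi
\cite{Sim13}. See \cite{BGST} for a survey. In a rectangular box, Sim\'anyi \cite{Sim99} proved
ergodicity for two balls, and Smirnov \cite{Smi}, extending work of Kozlov, excluded additional
integrals polynomial in the momenta. Stable motions are known to appear when the model is changed.
Donnay \cite{Don} found them for two particles with a smooth interaction, and Rom-Kedar and Turaev
\cite{RT} for any number of smoothly repelling particles, including particles in a box. The particles
in \cite{RT} stay away from collisions, and it is pointed out there that the corresponding motions of
hard balls are unstable. Numerical evidence of non-ergodicity in containers with focusing walls is
given in \cite{LPB}.

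Much less is known when the balls have weight, although the microcanonical description of a gas under
gravity rests on the same hypothesis. Chernov \cite{Che} proved that a planar Sinai billiard with
finite horizon stays ergodic under small external forces. For point masses falling on a half-line,
a model introduced by Wojtkowski \cite{Woj}, the behavior depends on the masses. The system is
integrable for equal masses, it is hyperbolic for $m_1>m_2\ge\dots\ge m_N$ \cite{Sim96}, and it has a
linearly stable periodic orbit when the masses increase upwards \cite{CW}. That model has no
dispersing collisions. For a dilute gas of identical balls in dimension $d\ge2$ under gravity, we
know of no earlier result deciding ergodicity, even for two balls. In this paper we answer the question
in the negative for almost every direction of the field.

\subsection{Hard balls in a tilted box}
Consider $N\ge2$ balls of unit mass and unit diameter in a rectangular box in $\bR^d$, $d\ge2$, with
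sides $\ell_1,\dots,\ell_d$. Their centers $q_j$ lie in $\prod_{l}[0,\ell_l-1]$ and satisfy
$|q_i-q_j|\ge1$ for $i\ne j$. Between collisions $\ddot q_j=-g$, where $g=(g_1,\dots,g_d)$ is constant.
All collisions are elastic. In particular, a ball hitting a wall reverses the corresponding component
of its velocity, and we use the same rule if it hits several walls at once. The flow preserves
\begin{align}
H=\sum_{j=1}^N\Big(\frac12|\dot q_j|^2+\langle g,q_j\rangle\Big)
\end{align}
and the Liouville measure on each surface $\{H=E\}$. We make two assumptions:
\begin{enumerate}
\item[(A1)] $g_l>0$ for all $l$;
\item[(A2)] $\ell_1>N$, and $\ell_l>1$ for $l\ge2$.
\end{enumerate}
Up to reflections of the box, (A1) says that the field is parallel to no wall. By (A2), the balls can
rest in a row along the first edge issuing from the lowest corner. This row has energy
$E_0=g_1N(N-1)/2$.

\begin{thm}\label{thm.main}
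Assuming (A1) and (A2), the gas has a twisting elliptic periodic orbit on the surface $\{H=E\}$ for
every $E>E_0$.
\end{thm}

\subsection{Applications}

\begin{cor}\label{cor.main}
Assume (A1) and (A2), and let $E>E_0$. Then $\{H=E\}$ contains invariant sets of arbitrarily small
positive Liouville measure which are filled by quasi-periodic motions. In particular, the gas is not
ergodic, and all its Lyapunov exponents vanish on a set of positive measure.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm.kam} in a small neighborhood of the fixed point given by Theorem
\ref{thm.main}, and saturate the resulting set by the flow. On each Lagrangian torus the tangential
exponents vanish, and then so do the others, by symplectic duality.
\end{proof}

Since these sets are arbitrarily small, ergodicity cannot be restored by passing to connected
components of the energy surface or by forgetting the labels of the balls.

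\begin{example}
Fix a box satisfying (A2), an energy $E>0$ and a unit vector $g^*$ with positive components.
Corollary \ref{cor.main} applies to $g=cg^*$ whenever $0<c<2E/(N(N-1))$. Thus the gas is non-ergodic
in \emph{every} sufficiently weak field of this direction, in contrast with the Sinai billiards of
\cite{Che}.
\end{example}

\begin{example}
Fix a box, a field parallel to no wall, the number $N$ and an energy $E>0$, measured from the lowest
position of a center. After a change of units, Corollary \ref{cor.main} shows that the gas is
non-ergodic for all sufficiently small diameters of the balls.
\end{example}

\begin{remark}
The proof does not cover a field parallel to a wall, and so it does not cover an exactly upright box.
Nor does it cover energies $E\le E_0$, or more balls than fit along an edge. It gives no lower bound
for the measure of the tori that is uniform in $N$.
\end{remark}

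Along our orbits the balls move almost like hard rods on the first edge, while making very small and
rapid bounces in the other directions. Collisions are timed to occur near the tops of these bounces,
where their dispersing effect on the phases is weak. The period of a bounce grows with its energy, and
for this reason the repulsion locks the phases. This is the negative mass effect known in accelerator
physics \cite{NSS}. Locking the phases of many particles at an extremum of an averaged interaction is
also the scheme of \cite{RT}. Here the interaction cannot be perturbed to obtain the twist condition.
We obtain it by choosing the numbers of bounces per period.

In \S\ref{sec.pre} we select periodic motions of the rods. In \S\ref{sec.map} we show that the
rescaled Poincar\'e map near such a motion is governed by an explicit quartic Hamiltonian.
A criterion for a twisting fixed point is proved in \S\ref{sec.bnf}. In \S\ref{sec.twist} we choose
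the timing of the collisions so that the criterion holds, which proves Theorem \ref{thm.main}.

\section{Preliminaries}\label{sec.pre}

Fix $E>E_0$ and put $L=\ell_1-N$. From now on the index $l$ ranges over $2,\dots,d$. We write
$x_j=q_{j,1}-(j-1)$ and $y_{jl}=q_{j,l}$, so that
\[
H-E_0=\sum_j\Big(\frac12\dot x_j^2+g_1x_j\Big)+\sum_{j,l}\Big(\frac12\dot y_{jl}^2+g_ly_{jl}\Big).
\]
When all $y_{jl}$ vanish, we have $0\le x_1\le\dots\le x_N\le L$, and colliding balls exchange their
velocities. As is classical, $x_1,\dots,x_N$ are then the ordered positions of $N$ independent
\emph{particles}, which bounce in $[0,L]$ with acceleration $-g_1$ and pass through one another.
We label balls by $j$ and particles by $m$.

\subsection{Energies of the particles}
Let $\cT(h)$ be the period of a particle of energy $h\ne g_1L$, and $M(h)=\cT(h)/\cT'(h)$. Then
\begin{align*}
\cT(h)&=\tfrac{2}{g_1}\sqrt{2h}, & M(h)&=2h, &&\text{if } 0<h<g_1L;\\
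\cT(h)&=\tfrac{2}{g_1}\big(\sqrt{2h}-\sqrt{2h-2g_1L}\big), & M(h)&=-2\sqrt{h(h-g_1L)},
&&\text{if } h>g_1L.
\end{align*}
Write $M_m=M(h_m)$. We call $h=(h_1,\dots,h_N)$ \emph{admissible} if the $h_m$ are positive, distinct
and different from $g_1L$, if $\sum h_m=E-E_0$ and $\sum M_m\ne0$, and if
\begin{align}
\sum_m P_m^2/M_m>0\qquad\text{for all } P\ne0 \text{ with } \sum_mP_m=0. \label{eq.def}
\end{align}

\begin{lem}\label{lem.energy}
There are admissible vectors $h^\nu\to h^*$, with $h^*$ admissible, such that the numbers
$1/\cT(h^*_m)$ are rationally independent, and $\cT(h^\nu_m)=T^\nu/k^\nu_m$, where
$k_1^\nu,\dots,k_N^\nu$ are distinct primes and $T^\nu\to\infty$.
\end{lem}

\begin{proof}
If $E-E_0\le g_1L$, all $M_m$ are positive. Otherwise take $h_1,\dots,h_{N-1}$ small, so that
$M_m>0$ for $m<N$ and $\sum_{m<N}M_m<-M_N$. Then \eqref{eq.def} follows from
$P_N^2\le(\sum_{m<N}M_m)(\sum_{m<N}P_m^2/M_m)$. In both cases the admissible vectors form a nonempty
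open subset of the hyperplane $\sum h_m=E-E_0$. At such a vector the map
\begin{align}
h\mapsto\Big(\sum_m h_m,\ [\cT(h_1)^{-1}:\dots:\cT(h_N)^{-1}]\Big) \label{eq.diffeo}
\end{align}
is a local diffeomorphism, since a vector in the kernel of its differential is proportional to
$(M_m)$ and has zero sum. So we can choose $h^*$ as required. By the prime number theorem there are
primes with $k_m^\nu/\nu\to1/\cT(h_m^*)$, and \eqref{eq.diffeo} then gives $h^\nu$ for large $\nu$.
\end{proof}

\subsection{Crossings}
Fix $h=h^\nu$ and $T=T^\nu$. A motion of the particles with these energies is $T$-periodic. It is
specified by times $\sigma_1,\dots,\sigma_N$ at which they hit the floor $x=0$. A \emph{crossing} $e$
is a meeting of two particles $m<m'$ at a point of $(0,L)$ at a time $t_e\in[0,T)$. Their velocities
$v,v'$ at that time satisfy $v^2-v'^2=2(h_m-h_{m'})\neq0$. We put
\begin{align}
\mu_e=|v-v'|,\qquad s=\frac{v}{v-v'},\qquad \Lambda_e(\psi)=s\psi_m+(1-s)\psi_{m'}
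\quad(\psi\in\bR^N).
\end{align}
The linear form $\Lambda_e$ is the differential of $t_e$ with respect to $\sigma$. It depends only on
the \emph{type} $(m,m',s)$ of $e$. The numbers $\mu_e$ are bounded above and away from zero, uniformly
in $\nu$, so all types lie in one compact space $\cS$. We regard $\Lambda$ as a continuous function on
$\cS$ with values in linear forms.

\begin{definition}
The motion is a \emph{reference motion} if the following hold. No two particles hit walls at the same
time. No crossing happens at the time of a wall hit. Neither a crossing nor a wall hit happens at time
$0$. Finally, $T$ and all the crossing times $t_e$ are rationally independent.
\end{definition}

\begin{lem}\label{lem.generic}
For each $\nu$ there is a reference motion with energies $h^\nu$.
\end{lem}

\begin{proof}
Restrict $\sigma$ to a small ball on which the first and third conditions hold. Crossings are
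transversal, so they continue analytically over this ball. Between wall hits, particle $m$ follows an
arc $h_m/g_1-g_1(t-\sigma_m-c)^2/2$, where the constant $c$ depends on the arc. Equating two such
expressions, with constants $c$ and $c'$, we get
\[
t_e=\frac{\sigma_m+c+\sigma_{m'}+c'}{2}-\frac{h_m-h_{m'}}{g_1^2(\sigma_m-\sigma_{m'}+c-c')},
\qquad v-v'=g_1(\sigma_m-\sigma_{m'}+c-c').
\]
Thus $t_e$ is a rational function of $\sigma$ with a pole along a hyperplane.

Different crossings give different hyperplanes. Indeed, two crossings with the same hyperplane involve
the same pair and have the same value of $v-v'$. As $v^2-v'^2$ is fixed, they have the same velocities,
and hence the same position. Their times then differ by a common multiple of $T/k_m$ and $T/k_{m'}$,
that is, by a multiple of $T$.

Consequently no nontrivial linear combination of the $t_e$ is an affine function of $\sigma$. Since
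$T$ is constant and the times of wall hits are affine, the remaining conditions hold for almost every
$\sigma$ in the ball.
\end{proof}

We fix one reference motion for each $\nu$. Each of its crossings $e$ is a collision of two balls
$j(e)$ and $j(e)+1$. For $1\le j\le N-1$, let $\lambda_j^\nu$ be the measure on $\cS$ obtained by
placing the mass $\mu_e/T^\nu$ at the type of each crossing with $j(e)=j$.

\begin{lem}\label{lem.measure}
Along a subsequence, $\lambda_j^\nu$ converges weakly to a finite measure $\lambda_j$ for each $j$.
Moreover $\lambda_j\ge\lambda_*$ for all $j$, where $\lambda_*$ is a positive multiple of the Lebesgue
measure on a set $\bigcup_{m<m'}\{(m,m')\}\times I_{mm'}$, and each $I_{mm'}$ is an interval of
positive length.
\end{lem}

\begin{proof}
The difference of the positions of two particles is affine in time between their wall hits. So there
are $O(T^\nu)$ crossings, the total masses are bounded, and a convergent subsequence exists.

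Fix $j$ and $m<m'$, and take $x_0>0$ with $4x_0<L$ and $4g_1x_0<\min_i h_i^*$. For an open interval
$I\subset(x_0,2x_0)$, consider the crossings at points of $I$ at which $m$ descends, $m'$ ascends,
$j-1$ specified other particles lie in $(0,x_0)$, and the rest lie in $(2x_0,4x_0)$. They have
$j(e)=j$. On the torus of phases $(t-\sigma_m)/\cT(h^\nu_m)$, let $U^\nu$ be the open set of states
which undergo such a crossing within a small time $r$. Define $U^*$ in the same way with $h^*$.
Parametrizing $U^*$ by the crossing point, the time to the crossing and the remaining phases, we see
that its Haar measure is at least $cr|I|$, where $c>0$ is independent of $I$ and $r$. Every compact
subset of $U^*$ lies in $U^\nu$ for large $\nu$.

The frequencies at $h^*$ are rationally independent, so the reference motions equidistribute on the
torus as $\nu\to\infty$, by Weyl's criterion. Hence the number of these crossings is at least
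$(c|I|-o(1))T^\nu$. For them $s=|v|/(|v|+|v'|)$ and
$v^2/v'^2=(h_m-g_1x)/(h_{m'}-g_1x)$. So $s$ has nonzero derivative with respect to the crossing point
$x$, also in the limit $h=h^*$. As $\mu_e$ is bounded below, the lemma follows.
\end{proof}

We pass to this subsequence, and write $|\lambda|$ for the total mass of a measure $\lambda$. Put
\[
\bar\psi=\frac1{|\lambda_*|}\int\Lambda(\psi)\,d\lambda_*=\sum_mw_m\psi_m,\qquad
\Psi=\{\psi:\bar\psi=0\},\qquad \Psi^*=\Big\{P:\sum_mP_m=0\Big\}.
\]
Since $\sum w_m=1$, the pairing $\sum\psi_mP_m$ identifies $\Psi^*$ with the dual of $\Psi$.

\section{Poincar\'e Map near an Edge of the Box}\label{sec.map}

Let $\cZ_1=\bR^{2N(d-1)}$, with coordinates $(\phi_{jl},p_{jl})$, and let $\cZ_2=\Psi\times\Psi^*$.
We equip $\cZ=\cZ_1\times\cZ_2$, which has dimension $2(Nd-1)$, with the symplectic forms
\[
\varpi_\eps=\sum d\phi_{jl}\wedge dp_{jl}+\eps^{-1}\sum d\psi_m\wedge dP_m,\qquad\eps>0.
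\]
The Hamiltonian vector field of a function $K$ is then
$(\pa_pK,-\pa_\phi K,\eps\,\pa_PK,-\eps\,\pa_\psi K)$.

In this section we fix one reference motion and omit $\nu$. For a crossing $e$ with $j(e)=j$, set
\begin{align}
A_{el}=\phi_{j+1,l}-\phi_{jl},\qquad B_{el}=\Lambda_e(\psi)-\tfrac12(\phi_{jl}+\phi_{j+1,l}).
\label{eq.AB}
\end{align}
Given real numbers $a_{el},b_{el}$, define
\begin{align}
W_e&=\frac{\mu_e}{2}\sum_lg_l^2\,(a_{el}+A_{el})^2(b_{el}+B_{el})^2,\qquad W=\frac1T\sum_eW_e,
\label{eq.W}\\
K&=\sum_{j,l}\frac{p_{jl}^2}{2g_l^2}+\sum_m\frac{P_m^2}{2M_m}+W(\phi,\psi). \label{eq.K}
\end{align}

\begin{pro}\label{pro.map}
Let the numbers $a_{el},b_{el}$ be arbitrary, and fix a ball in $\cZ$. For each small $\delta>0$ there
are $\eps=\eps(\delta)>0$ and a Poincar\'e map $F_\delta$ of the gas on $\{H=E\}$ which, in suitable
coordinates, is real analytic on this ball, preserves $\varpi_\eps$ and has the form
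\begin{align}
F_\delta=\mathrm{id}+\delta T\,(Z_1,\eps Z_2),\qquad Z_i\text{ with values in }\cZ_i. \label{eq.F}
\end{align}
As $\delta\to0$, we have $\eps\to0$ and $(Z_1,Z_2)\to(\pa_pK,-\pa_\phi K,\pa_PK,-\pa_\psi K)$,
uniformly on the ball with all derivatives.
\end{pro}

The proof takes up the rest of this section.

\subsection{The numbers of bounces}
For $j=j(e)$ put $\alpha_{ejl}=b_{el}+a_{el}/2$ and $\alpha_{e,j+1,l}=b_{el}-a_{el}/2$. Fix a small
$\delta$. The translation of a torus by the vector $(t_e/T)_e$ is minimal, so its visits to any
nonempty open set have bounded gaps. Hence for every large integer $n$ there are integers
$n_{jl}=n+O_\delta(1)$ such that
\begin{align}
n_{jl}t_e/T\ \text{ is within }\delta^2\text{ of }\ \delta\alpha_{ejl}/2\pmod 1 \label{eq.kron}
\end{align}
for all crossings $e$ involving ball $j$.

A small part $\kappa$ of the energy has to be given to the transverse motion. By \eqref{eq.diffeo},
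there is an analytic family $h(\kappa)$ with $h(0)=h$, with $\sum h_m(\kappa)=E-E_0-\kappa$, and with
constant ratios of periods. Keeping $\sigma$ fixed, we get periodic motions of the particles whose
period $T(\kappa)$ and crossing times $t_e(\kappa)$ are analytic in $\kappa$. Let $y_{jl}$ bounce on
$y_{jl}=0$ with period $T(\kappa)/n_{jl}$, and be at the top of a bounce at time $0$. Its energy is
$h^0_{jl}=g_l^2T(\kappa)^2/(8n_{jl}^2)$. For large $n$ the equation $\kappa=\sum h^0_{jl}$ has a
solution $\kappa=O(n^{-2})$. We call the resulting motion the \emph{uncoupled motion}, and mark its
data by a superscript $0$. Its total energy is $E$. Put
\[
\eps=\frac{T(\kappa)}{2n},\qquad \rho=\eps\delta,\qquad
h^0_{jl}=g_l^2\big(\tfrac12\eps^2+\rho^2\eta_{jl}\big).
\]
The last formula defines $\eta_{jl}$, and $\eta_{jl}=O_\delta(1/n)$. By \eqref{eq.kron}, if $e$
involves ball $j$, then $y_{jl}$ has a top at a time
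\begin{align}
t_e(\kappa)-\rho\,\tilde\alpha_{ejl},\qquad
\tilde\alpha_{ejl}=\alpha_{ejl}+O(\delta)+O_\delta(1/n). \label{eq.top}
\end{align}
We choose $n=n(\delta)$ so large that
$(\eps,\delta,\kappa,\eta,\tilde\alpha)\to(0,0,0,0,\alpha)$ as $\delta\to0$.

\subsection{Flights and collisions}
We describe particle $m$ by its energy $h_m$ and the time $\sigma_m$ of its latest floor hit. We
describe $y_{jl}$ by its energy $h_{jl}$ and the time $\sigma_{jl}$ of the top of its current arc.
These data are recorded at time $0$, at each collision involving the particle or ball in question, and
at time $T(\kappa)$. Each time we compare them with the corresponding data of the uncoupled motion:
\begin{align}
\sigma_m=\sigma_m^0+\rho\psi_m,\quad h_m=h_m^0+\rho^2P_m,\quad
\sigma_{jl}=\sigma_{jl}^0+\rho\phi_{jl},\quad h_{jl}=h_{jl}^0+\eps\rho^2p_{jl}. \label{eq.scale}
\end{align}
For now $\psi$ and $P$ range over bounded subsets of $\bR^N$. Time and energy are canonical
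coordinates, so the symplectic form is $\pm\eps\rho^3\varpi_\eps$.

We first compute the time-$T(\kappa)$ map assuming that exactly one collision occurs near each
$t_e(\kappa)$, and no others. The formulas below involve $n_{jl}$ only through
$(\eps,\delta,\kappa,\eta,\tilde\alpha)$, which we treat as independent parameters. The symbol $o(1)$
denotes a function which is analytic in the scaled variables and in these parameters near
$(0,0,0,0,\alpha)$, and which vanishes at that parameter value. Similarly $O(\rho^k)$ denotes $\rho^k$
times an analytic function.

\emph{Flights.} Between two successive records of a variable its energy is constant. Its time $\sigma$
advances by the same number of periods as $\sigma^0$. Let $D$ be the advance of $\sigma^0$. Then
\begin{align}
\Delta\psi_m&=\frac D\rho\Big(\frac{\cT(h_m^0+\rho^2P_m)}{\cT(h_m^0)}-1\Big)
=\eps\delta D\Big(\frac{P_m}{M_m}+o(1)\Big), \label{eq.fl1}\\
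\Delta\phi_{jl}&=\frac D\rho\bigg(\sqrt{1+\frac{2\rho\delta p_{jl}}{g_l^2(1+2\delta^2\eta_{jl})}}-1\bigg)
=\delta D\Big(\frac{p_{jl}}{g_l^2}+o(1)\Big). \label{eq.fl2}
\end{align}
For each variable the numbers $D$ add up to $T(\kappa)$.

\emph{Collisions.} Fix $e$, put $j=j(e)$, and drop $e$ from the notation. Suppose that just before the
collision ball $j$ carries particle $m$, with velocity $v$, and ball $j+1$ carries particle $m'$, with
velocity $v'<v$. Let $Y=(y_{j+1,l}-y_{jl})_l$. At time $t_e(\kappa)+\rho\hat t$, by \eqref{eq.top},
\[
y_{jl}=\tfrac12g_l\eps^2+\rho^2\Big(g_l\eta_{jl}+\frac{\eps p_{jl}}{g_l}
-\tfrac12g_l(\tilde\alpha_{jl}+\hat t-\phi_{jl})^2\Big),\qquad
\dot y_{jl}=-\rho g_l(\tilde\alpha_{jl}+\hat t-\phi_{jl}),
\]
and likewise for $j+1$. The contact condition is
$x_{j+1}-x_j=\sqrt{1-|Y|^2}-1=O(\rho^4)$. After division by $\rho$ it reads
$v'(\hat t-\psi_{m'})-v(\hat t-\psi_m)=O(\rho)$. The implicit function theorem gives
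$\hat t=\Lambda(\psi)+o(1)$. So at the collision
\begin{align}
Y_l=\rho^2\big(g_lr_l+o(1)\big),\qquad \dot Y_l=\rho\big(g_l(a_l+A_l)+o(1)\big), \label{eq.Y}
\end{align}
where
\begin{align}
r_l=\tfrac12(\alpha_{jl}+\Lambda-\phi_{jl})^2-\tfrac12(\alpha_{j+1,l}+\Lambda-\phi_{j+1,l})^2
=(a_l+A_l)(b_l+B_l). \label{eq.r}
\end{align}
Note that $W_e=\frac{\mu}{2}\sum_lg_l^2r_l^2$.

The unit vector along the line of centers is $\mathbf n=(\sqrt{1-|Y|^2},Y)$. The collision adds
$\hat\mu\mathbf n$ to the velocity of ball $j+1$ and subtracts it from that of ball $j$, where
\[
\hat\mu=(v-v')\sqrt{1-|Y|^2}-Y\cdot\dot Y=\mu+o(1).
\]
The transverse velocities of balls $j$ and $j+1$ therefore change by $\mp\hat\mu Y_l$. This moves the
times of the tops by $O(\rho^2)$. It changes the energies by $-\hat\mu Y_l\dot y_{jl}+O(\rho^4)$ and
$\hat\mu Y_l\dot y_{j+1,l}+O(\rho^4)$, respectively. By \eqref{eq.scale}, \eqref{eq.Y} and
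\eqref{eq.r}, this says that
\begin{align}
\Delta\phi=\delta\cdot o(1),\qquad \Delta p=\delta\big(-\pa_\phi W_e+o(1)\big). \label{eq.co1}
\end{align}

The first components of the outgoing velocities are $v'+Y\cdot\dot Y+O(\rho^4)$ for ball $j$ and
$v-Y\cdot\dot Y+O(\rho^4)$ for ball $j+1$. We exchange the particle labels, which displaces each
particle by $O(\rho^4)$. Then $\sigma_m$ and $\sigma_{m'}$ change by $O(\rho^3)$, while
\[
\Delta h_m=-v\,Y\cdot\dot Y+O(\rho^4),\qquad \Delta h_{m'}=v'\,Y\cdot\dot Y+O(\rho^4).
\]
By \eqref{eq.Y}, $Y\cdot\dot Y=\rho^3(\mu^{-1}\pa W_e/\pa\Lambda+o(1))$. Up to $o(1)$, we also have
$\pa\Lambda/\pa\psi_m=v/\mu$ and $\pa\Lambda/\pa\psi_{m'}=-v'/\mu$. Hence
\begin{align}
\Delta\psi=\eps\delta\cdot o(1),\qquad \Delta P=\eps\delta\big(-\pa_\psi W_e+o(1)\big).
\label{eq.co2}
\end{align}

The number of these steps does not depend on $\delta$. Composing \eqref{eq.fl1}, \eqref{eq.fl2},
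\eqref{eq.co1} and \eqref{eq.co2}, we find the increments over the whole period:
\begin{align}
\begin{aligned}
\Delta\phi_{jl}&=\delta T\big(p_{jl}/g_l^2+o(1)\big), &
\Delta p&=\delta T\big(-\pa_\phi W+o(1)\big),\\
\Delta\psi_m&=\eps\delta T\big(P_m/M_m+o(1)\big),\quad &
\Delta P&=\eps\delta T\big(-\pa_\psi W+o(1)\big).
\end{aligned}\label{eq.period}
\end{align}

\subsection{The Poincar\'e section}
We check that for small $\delta$ the computed motion is a true motion of the gas. The scaled variables
remain bounded. So each collision occurs within a time of order $\eps\delta$ of the designated tops.
The corresponding arcs have half-length about $\eps$, and hence we have used the correct arcs.
Throughout the motion $y_{jl}$ is of order $\eps^2$ and $\dot y_{jl}$ is of order $\eps$. In particular
the walls $y_{jl}=\ell_l-1$ are not reached.

Choose disjoint time intervals around the $t_e$, independent of $\delta$, whose closures contain no
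wall hit of a particle. The gap $x_{j+1}-x_j$ is bounded away from zero outside the intervals with
$j(e)=j$. Inside such an interval,
\[
\tfrac12\tfrac{d}{dt}|q_{j+1}-q_j|^2=(1+x_{j+1}-x_j)(\dot x_{j+1}-\dot x_j)+Y\cdot\dot Y.
\]
Here $\dot x_{j+1}-\dot x_j$ is close to $-\mu_e$ before the computed collision and to $\mu_e$ after
it, and $Y\cdot\dot Y$ is of order $\eps^3$. So there is no other contact between these balls.
Nonadjacent balls stay at distance at least $3/2$. Finally, a particle hitting $0$ or $L$ is carried by
ball $1$ or ball $N$, respectively, since this holds with a positive margin in the reference motion.
This justifies \eqref{eq.period}.

In the coordinates \eqref{eq.scale} at time $0$, the surface $\{H=E\}$ is
$\sum P_m+\eps\sum p_{jl}=0$. Flowing for a time $\rho t$ subtracts $t$ from all $\psi_m$ and
$\phi_{jl}$. So $\{\bar\psi=0\}$ is a transversal section. Its Poincar\'e map is \eqref{eq.period}
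followed by the subtraction of $\bar\psi=O(\rho)$ from all $\psi_m$ and $\phi_{jl}$. On the section we
replace $P$ by $P+\eps(\sum p_{jl})w\in\Psi^*$, where $w=(w_m)$. The restricted symplectic form is then
$\varpi_\eps$ on $\cZ$, up to a constant factor.

The subtraction projects $(P_m/M_m)$ to $\Psi$ along $(1,\dots,1)$. The function $W$ is invariant
under a common shift of all $\psi_m$ and $\phi_{jl}$, so the change of $P$ projects $\pa_\psi W$ to
$\Psi^*$ along $w$. These projections are the partial differentials of $K|_{\cZ}$ with respect to $P$
and $\psi$. This proves Proposition \ref{pro.map}.

\section{Birkhoff Normal Form with Two Time Scales}\label{sec.bnf}

Let $K^*=K_2+K_3+K_4$ be a real polynomial on $\cZ$, with $K_i$ homogeneous of degree $i$. Assume:
\begin{enumerate}
\item[(B1)] $K_2$ is a sum of positive definite forms on $\cZ_1$ and $\cZ_2$. With respect to
$\varpi_1$, the frequencies $\omega_i$ of the first form are rationally independent, and so are the
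frequencies $\Omega_k$ of the second.
\end{enumerate}
Take complex coordinates $z_i$ on $\cZ_1$ and $\zeta_k$ on $\cZ_2$ which diagonalize the linear flow,
normalized so that $K_2=\sum|z_i|^2+\sum|\zeta_k|^2$. Let $[\,\cdot\,]$ denote the average over the
arguments of all complex coordinates. We also assume:
\begin{enumerate}
\item[(B2)] $K_3=\sum_i(z_i+\bar z_i)G_i$ with real quadratic forms $G_i$ on $\cZ_2$, and $K_4$
vanishes on $\cZ_2$;
\item[(B3)] $[K_4|_{\cZ_1}]$ is a positive definite quadratic form in the variables $|z_i|^2$, and
$\sum_i[G_i^2]$ is a positive definite quadratic form in the variables $|\zeta_k|^2$.
\end{enumerate}

\subsection{The normal form of a flow}

\begin{lem}\label{lem.bnf}
Assume (B1)--(B3). Let $\tilde K$ be a polynomial of degree at most four with no constant or linear
terms. If $\tilde K$ is close enough to $K^*$ and $\eps$ is small enough, then the frequencies of
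$\tilde K$ with respect to $\varpi_\eps$ satisfy no integer relation of order at most four, and the
quartic part of its Birkhoff Normal Form is a nondegenerate quadratic form in the actions.
\end{lem}

\begin{proof}
It suffices to prove the conclusion for large $n$ along arbitrary sequences $\tilde K_n\to K^*$ and
$\eps_n\to0$. We omit $n$.

\emph{The linear part.} Use real coordinates $x$ in which $K_2=|x|^2$. The vector field of $K_2$ is
$\Pi_1\oplus\eps\Pi_2$, where $\Pi_1,\Pi_2$ are invertible skew matrices with simple eigenvalues.
Choose $S\to I$ so that the quadratic part of $\tilde K$ is $|Sx|^2$. In the coordinates $Sx$, its
vector field is the skew matrix $\Pi'+\eps\Pi''$, where
\[
\Pi'=S(\Pi_1\oplus0)S^{\top},\qquad \Pi''=S(0\oplus\Pi_2)S^{\top}.
\]
The eigenvalues which stay away from zero converge, with their eigenlines, to those of $\Pi_1$. Let
$\lambda\to0$ be one of the other eigenvalues, with unit eigenvector $y$. Let $\mathrm{pr}$ be the
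orthogonal projection onto $\ker\Pi'$, a space which tends to $\cZ_2$. From
$(\Pi'-\lambda)y=-\eps\Pi''y$ we get
\[
|y-\mathrm{pr}\,y|\le C\eps,\qquad \lambda\,\mathrm{pr}\,y=\eps\,\mathrm{pr}\,\Pi''y.
\]
So $\lambda/\eps$ is bounded, and every limit point of $(\lambda/\eps,y)$ is an eigenpair of $\Pi_2$.
Since the eigenvectors are orthogonal, each eigenline of $\Pi_2$ arises exactly once.

We obtain complex coordinates converging to $(z,\zeta)$, all of which we now denote by $z_i$. In them
the quadratic part of $\tilde K$ is $\sum J_i$ with $J_i=|z_i|^2$, and the Poisson structure is given by
$\{z_i,\bar z_i\}=-\ii\tilde\omega_i$. For the indices coming from $\cZ_1$, which we call fast,
$\tilde\omega_i\to\omega_i$. For the other indices, which we call slow,
$\tilde\omega_i/\eps\to\Omega_i$. By (B1), there is eventually no relation of order at most four.

\emph{The quartic part.} Write the cubic part of $\tilde K$ as
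$\tilde K_3=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$, with multi-indices $\alpha,\beta$. It is removed
by the time-one map of
$\chi=\sum\ii c_{\alpha\beta}z^\alpha\bar z^\beta/\langle\alpha-\beta,\tilde\omega\rangle$. The quartic
part of the normal form is $\cN=[\tilde K_4+\frac12\{\tilde K_3,\chi\}]$, that is,
\begin{align}
\cN=[\tilde K_4]+\frac12\sum_{\alpha+\alpha'=\beta+\beta'}c_{\alpha\beta}c_{\alpha'\beta'}
\sum_i\frac{\tilde\omega_i(\alpha_i'\beta_i-\beta_i'\alpha_i)}{\langle\alpha-\beta,\tilde\omega\rangle}
\,J^{\alpha+\alpha'}J_i^{-1}. \label{eq.N}
\end{align}
Each fraction in \eqref{eq.N} has a finite limit. Suppose first that $\alpha-\beta$ has a nonzero fast
component. Then the denominator has a nonzero limit, and the fractions with slow $i$ tend to zero.
Suppose next that $\alpha-\beta$ has no fast component. Then $\alpha_i=\beta_i$ and
$\alpha_i'=\beta_i'$ for fast $i$, so these numerators vanish identically. For slow $i$ we divide the
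numerator and the denominator by $\eps$. The new denominator has a nonzero limit, because
$\alpha\ne\beta$ in odd degree.

So $\cN$ converges. By (B2), each monomial of $K_3$ has exactly one fast factor. A pair of such
monomials occurs in \eqref{eq.N} only if these factors are $z_i$ and $\bar z_i$ for the same $i$. The
fraction then tends to $-1$ for this $i$ and to $0$ for all other indices. Therefore
\[
\cN\longrightarrow[K_4]-\sum_i[G_i^2].
\]
By (B2) and (B3), this form is positive definite in the fast variables $J_i$ and negative definite in
the slow ones. A form which is positive definite on a subspace and negative definite on a complement
is nondegenerate. Hence $\cN$ is eventually nondegenerate. The actions are $J_i/\tilde\omega_i$, and
the lemma follows.
\end{proof}

\subsection{The normal form of the map}

\begin{pro}\label{pro.crit}
Assume (B1)--(B3). If the polynomial $K$ in \eqref{eq.K} is close enough to $K^*$ up to an additive
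constant, then $F_\delta$ has a twisting fixed point for all small $\delta$.
\end{pro}

\begin{proof}
The polynomial $K$ has a nondegenerate critical point $x_*$ near $0$, and
$K(x_*+\cdot)-K(x_*)$ is near $K^*$. By Proposition \ref{pro.map}, $(Z_1,Z_2)$ has a zero tending to
$x_*$. This is a fixed point of $F_\delta$, and we move it to the origin.

The pullback $F_\delta^*$ is an automorphism of the finite-dimensional algebra of $3$-jets of functions
vanishing at $0$, and it tends to the identity. Its logarithm $X$ is a derivation. So $X$ is a
polynomial vector field of degree at most three, vanishing at $0$, whose time-one map has the same
$3$-jet as $F_\delta$. As operators,
\[
X=\frac{X}{e^X-1}\,(F_\delta^*-1),
\]
and the first factor tends to the identity. Applying this to each coordinate function and using
\eqref{eq.F}, we get $X=\delta T(X_1,\eps X_2)$, where $(X_1,X_2)$ has the same limit as the $3$-jet of
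$(Z_1,Z_2)$.

The Lie derivative $\mathcal L_X$ acts on $2$-jets of two-forms, and it tends to zero. There we have
$(e^{\mathcal L_X}-1)\varpi_\eps=0$, and hence $\mathcal L_X\varpi_\eps=0$. This identity is exact,
because the coefficients of $\mathcal L_X\varpi_\eps$ have degree at most two. So $X$ is the Hamiltonian
vector field of $\delta T\tilde K_\delta$, where $\tilde K_\delta$ is a polynomial of degree at most
four without constant or linear terms, and $\tilde K_\delta\to K(x_*+\cdot)-K(x_*)$.

Lemma \ref{lem.bnf} applies to $\tilde K_\delta$ for small $\delta$. Up to sign, the rotation angles of
$F_\delta$ are $\delta T\tilde\omega_i$. They tend to zero, so there is no resonance up to order four
modulo $2\pi$ either. The twist matrix depends only on the $3$-jet of $F_\delta$. It is a nonzero
multiple of the Hessian of $\cN$ with respect to the actions, and is therefore invertible.
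\end{proof}

\section{Twist Coefficients for Periodic Orbits of the Gas}\label{sec.twist}

It remains to choose the reference motion and the numbers $a_{el},b_{el}$ so that $K$ is close to a
polynomial satisfying (B1)--(B3). Let $W^\nu$ be the potential \eqref{eq.W} of the $\nu$-th reference
motion. For $1\le j\le N-1$ and a type in $\cS$, put
\[
A_{jl}=\phi_{j+1,l}-\phi_{jl},\qquad B_{jl}=\Lambda(\psi)-\tfrac12(\phi_{jl}+\phi_{j+1,l}),
\]
as in \eqref{eq.AB}. Then $B_{jl}+A_{jl}/2=\Lambda-\phi_{jl}$ and
$B_{jl}-A_{jl}/2=\Lambda-\phi_{j+1,l}$.

\subsection{The attainable potentials}
Each collision has small weight in $W^\nu$. This lets us pass to convex combinations, by the usual
device of relaxation theory.

\begin{lem}\label{lem.relax}
There is $r_0>0$ with the following property. Let $f_{jl},f'_{jl},c_{jl}$ be Borel functions on $\cS$
with $|f_{jl}-1|,|f'_{jl}-1|,|c_{jl}|\le r_0$. Then the numbers $a_{el},b_{el}$ can be chosen for each
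$\nu$ so that $W^\nu-W^\nu(0)$ converges to
\begin{align}
W^*=\sum_{j=1}^{N-1}\sum_l\frac{g_l^2}{2}\Big(&\int A_{jl}^2B_{jl}^2\,d\lambda_j \nonumber\\
&+\int\big(f_{jl}(\Lambda-\phi_{jl})^2+f_{jl}'(\Lambda-\phi_{j+1,l})^2+c_{jl}A_{jl}B_{jl}^2\big)
\,d\lambda_*\Big). \label{eq.Wstar}
\end{align}
\end{lem}

\begin{proof}
Consider, modulo constants, the affine space of polynomials of degree at most two in each of the
variables $A,B$, in which $A^2B^2$ has coefficient $1$. Let $\cC$ be the convex hull of the polynomials
$(a+A)^2(b+B)^2$ with $|a|,|b|\le3$. It is compact and contains $A^2B^2$. Averaging over the rectangle
$|a|\le\sqrt6$, $|b|\le\sqrt{3/2}$ gives the point
\[
A^2B^2+\tfrac12A^2+2B^2=A^2B^2+(B+A/2)^2+(B-A/2)^2.
\]
This point is interior to $\cC$. Otherwise some nonconstant affine function would be nonnegative on
$\cC$ and vanish at it. That function would vanish at $(a+A)^2(b+B)^2$ for all $(a,b)$ in the
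rectangle, contradicting the linear independence of the monomials $a^ib^k$.

The density $d\lambda_*/d\lambda_j$ takes values in $[0,1]$. So for small $r_0$, by convexity,
\[
\Gamma_{jl}=A^2B^2+\frac{d\lambda_*}{d\lambda_j}\big(f_{jl}(B+A/2)^2+f'_{jl}(B-A/2)^2+c_{jl}AB^2\big)
\]
is a Borel map from $\cS$ to $\cC$, and
$W^*=\sum\frac12g_l^2\int\Gamma_{jl}(A_{jl},B_{jl})\,d\lambda_j$. Such a map is a limit in
$L^1(\lambda_j)$ of continuous maps into $\cC$: approximate it by continuous maps into the affine
space, and project to the nearest point of $\cC$. By a diagonal argument, it suffices to attain the
potentials given by continuous maps $\Gamma_{jl}:\cS\to\cC$.

For such maps, choose the pairs $(a_{el},b_{el})\in[-3,3]^2$ independently at random, so that the mean
of $(a_{el}+A)^2(b_{el}+B)^2$ is the value of $\Gamma_{j(e)l}$ at the type of $e$. The mean of
$W^\nu-W^\nu(0)$ converges to the required potential, by Lemma \ref{lem.measure}. Each coefficient has
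variance at most $C\sum_e(\mu_e/T^\nu)^2=O(1/T^\nu)$. By Chebyshev's inequality, suitable realizations
converge as well.
\end{proof}

\subsection{The quadratic terms}
Call a bounded Borel function $\chi$ on $\cS$ \emph{balanced} if $\int\chi\,d\lambda_*=0$ and
$\int\chi\Lambda\,d\lambda_*=0$. For any bounded $\chi$, put
$R_\chi(\psi)=\int\chi\Lambda(\psi)^2d\lambda_*$.

Every quadratic form on $\Psi$ equals $R_\chi$ for some balanced $\chi$. Indeed, let $\chi$ be the
Legendre polynomial of degree two on $\{(m,m')\}\times I_{mm'}$, extended by zero. Since
$\Lambda=\psi_{m'}+s(\psi_m-\psi_{m'})$ there, $\chi$ is balanced and $R_\chi$ is a nonzero multiple of
$(\psi_m-\psi_{m'})^2$. These squares span the quadratic forms on $\Psi\cong\bR^N/\bR(1,\dots,1)$.
The same argument shows that small forms come from small functions $\chi$.

In \eqref{eq.Wstar} we take
\[
f_{jl}=\gamma_{jl}+\chi_0,\qquad f'_{jl}=\gamma_{j+1,l}+\chi_0,
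\]
where the constants $\gamma_{jl}$, $1\le j\le N$, are close to $1$ and $\chi_0$ is small and balanced.
Recall that $\int\Lambda\,d\lambda_*=0$ on $\Psi$. So the quadratic part of $W^*$ is
\[
\frac{|\lambda_*|}{2}\sum_{j=1}^N\sum_lg_l^2d_j\gamma_{jl}\phi_{jl}^2+Q(\psi),\qquad
Q=C_1R_1+C_2R_{\chi_0},
\]
where $d_1=d_N=1$, $d_j=2$ otherwise, and $C_1,C_2>0$. The form $R_1$ is positive definite, since
$\Lambda(\psi)$ vanishes on all the intervals $I_{mm'}$ only if $\psi=0$. Put
\begin{align}
K^*=\sum_{j,l}\frac{p_{jl}^2}{2g_l^2}+\sum_m\frac{P_m^2}{2M(h_m^*)}+W^*. \label{eq.Kstar}
\end{align}
Its frequencies on $\cZ_1$ are $(|\lambda_*|d_j\gamma_{jl})^{1/2}$. We choose the $\gamma_{jl}$ to make
them rationally independent.

The kinetic form on $\Psi^*$ is positive definite by \eqref{eq.def}. So there are linear coordinates
$\xi_1,\dots,\xi_{N-1}$ on $\Psi$, with dual coordinates $\pi_k$ on $\Psi^*$, in which the quadratic
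part on $\cZ_2$ is $\frac12\sum(\pi_k^2+\Omega_k^2\xi_k^2)$. As $\chi_0$ varies near $0$, the form $Q$
covers a neighborhood of $C_1R_1$. We choose $\chi_0$ to make the $\Omega_k$ rationally independent.
Then (B1) holds. Each $\phi_{jl}$ and each $\xi_k$ can be taken to be a positive multiple of the real
part of the corresponding complex coordinate.

\subsection{The cubic and quartic terms}
Fix a small $c>0$, and choose small balanced functions $\chi_j$ with $R_{\chi_j}=c\,\xi_j^2$ for
$1\le j\le N-1$. Take $c_{j2}=\chi_j$, and $c_{jl}=0$ for $l>2$. With $\xi_0=\xi_N=0$, the cubic part
of $K^*$ is
\begin{align}
K_3=\frac{cg_2^2}{2}\sum_{j=1}^{N-1}(\phi_{j+1,2}-\phi_{j2})\,\xi_j^2
=\frac{cg_2^2}{2}\sum_{j=1}^{N}\phi_{j2}\,(\xi_{j-1}^2-\xi_j^2). \label{eq.K3}
\end{align}
The quartic part vanishes when $\phi=0$, so (B2) holds. When $\psi=0$ it equals
\begin{align}
K_4|_{\cZ_1}=\frac18\sum_{j=1}^{N-1}\sum_lg_l^2|\lambda_j|\,(\phi_{j+1,l}^2-\phi_{jl}^2)^2.
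\label{eq.K4}
\end{align}

Let $U,V$ be multiples of the real parts of two different complex coordinates, and put $u=[U^2]$ and
$v=[V^2]$. Then
\[
[(U^2-V^2)^2]=\tfrac32u^2-2uv+\tfrac32v^2,
\]
which is a positive definite form in $(u,v)$. Applied to \eqref{eq.K4}, this gives the first half of
(B3). By \eqref{eq.K3}, the nonzero forms $G_i$ are nonzero multiples of $\xi_{j-1}^2-\xi_j^2$ for
$1\le j\le N$. So the same formula gives the second half.

\begin{proof}[Proof of Theorem \ref{thm.main}]
The polynomial \eqref{eq.Kstar} satisfies (B1)--(B3). Choose $a_{el},b_{el}$ by Lemma \ref{lem.relax}.
Since $h^\nu\to h^*$, the Hamiltonians \eqref{eq.K} of the reference motions converge to $K^*$ up to
additive constants. Fix $\nu$ so large that Proposition \ref{pro.crit} applies, and then take $\delta$
small. The map $F_\delta$ has a twisting fixed point. By Proposition \ref{pro.map}, it is a Poincar\'e
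map of the gas on $\{H=E\}$.
\end{proof}

\end{document}
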